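\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prop}[lma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{prg}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{qst}[lma]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\Fra}{Fra\"{i}ss\'{e}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\BM}{BM}

\begin{document}
\title{Weak Fra\"{i}ss\'{e} theory and the generic Cuntz semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fra\"{i}ss\'{e} theory, Cuntz semigroup, weak amalgamation, Banach--Mazur game}

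\begin{abstract}
We determine which subcategories of $\Cu$ have a generic limit. This extends the \Fra{} theorem of Cantier and Vilalta to categories without near amalgamation, and gives it a converse. We show that their almost factorization hypothesis cannot simply be omitted, but that it is not needed once a limit is considered together with its inductive sequence. As an application, we prove that one isomorphism class is comeagre in a Polish space of all countably-based $\Cu$-semigroups.
\end{abstract}

\maketitle

\section{Introduction}

The method of \Fra{} \cite{F54} assembles a class of small structures into one large structure, which is determined by its universality and homogeneity. It has been extended to metric structures \cite{Y15} and to metric-enriched categories \cite{K13}, and in these forms it has reached the theory of $\mathrm{C}^*$-algebras \cite{EFHKKM16}.

Cantier and Vilalta \cite{CV24} brought the method to the category $\Cu$ of abstract Cuntz semigroups \cite{CEI08}, where the role of a metric is played by comparison of morphisms on finite sets. Their main result \cite[Theorem~3.27]{CV24} concerns a separable subcategory $\cc\subseteq\Cu$ with the joint embedding and near amalgamation properties. It states that $\cc$ has a unique and universal \Fra{} limit. It also states that the limit is approximately homogeneous over the objects of $\cc$, for the morphisms of a larger category $\dd$, provided that $\cc\subseteq\dd$ has the \emph{almost factorization property}.

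Two questions arise. The first is what happens without near amalgamation, which already fails for order-embeddings of finite $\Cu$-semigroups. The second is whether the almost factorization property is needed. We answer both.

For the first, we ask only that amalgamation on a finite set $F$ becomes possible after a preliminary morphism, which may depend on $F$. This leads to \emph{weak \Fra{} categories}. For the second, we regard a limit together with its sequence, and we call a morphism \emph{admissible} if it approximately factors through that sequence. Genericity is expressed by the game $\BM(\cc,S)$, where Eve and Odd alternately choose the maps of an inductive sequence in $\cc$, and Odd wins if the limit is admissibly isomorphic to $S$. Our main result is the following; the remaining terms are defined in Sections \ref{sec:prelim} and \ref{sec:main}.

\begin{thm*}[\ref{thm:main}]
For any nonempty subcategory $\cc\subseteq\Cu$, the following are equivalent.
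\begin{itemize}
\item[(a)] $\cc$ is a weak \Fra{} category.
\item[(b)] $\cc$ has a weak \Fra{} limit.
\item[(c)] Some countably presented $\cc$-limit is cofinal and weakly homogeneous.
\item[(d)] Odd has a winning strategy in $\BM(\cc,S)$ for some countably presented $S$.
\item[(e)] Eve has no winning strategy in $\BM(\cc,S)$ for some countably presented $S$.
\end{itemize}
Assume that they hold, and let $S$ be a weak \Fra{} limit. Then:
\begin{itemize}
\item[(i)] Every limit as in \textup{(b)--(e)} is admissibly isomorphic to $S$.
\item[(ii)] Every countably-based amalgamable $\cc$-limit has an admissible morphism to $S$.
\item[(iii)] If $D$ is an amalgamable $\cc$-limit, $\alpha,\beta\colon D\to S$ are admissible and $F\subseteq D$ is finite, then $\eta\alpha\simeq_F\beta$ for some admissible automorphism $\eta$ of $S$.
\item[(iv)] $\cc$ has near amalgamation if and only if the conclusion of \textup{(iii)} holds for every object $D$ of $\cc$. In that case, every $\cc$-limit is amalgamable.
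\end{itemize}
\end{thm*}

Thus, the hypothesis of \cite{CV24} is relaxed to one that is also necessary. When near amalgamation does hold, homogeneity requires no further assumption, and it holds over all $\cc$-limits rather than only over objects. The examples in Section \ref{sec:examples} mark the boundaries of the theorem:
\begin{itemize}
\item[(1)] There is a \Fra{} category $\pp$ whose limit is not homogeneous in the completion $\overline{\pp}$ of \cite{CV24}. Hence, the almost factorization property cannot be deleted from the theorem there.
\item[(2)] The category of all finite $\Cu$-semigroups and order-embeddings is weak \Fra{}, but not \Fra{}. We denote its limit by $\U$.
\item[(3)] There is a weak \Fra{} category in which near amalgamation fails over every object, and in which exact weak amalgamation fails too.
\item[(4)] The elementary semigroups $\{0,1,\ldots,n,\infty\}$ with order-embeddings have neither a generic nor a universal limit.
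\end{itemize}

One would also like to have a \Fra{} limit of \emph{all} countably-based $\Cu$-semigroups. No such semigroup is universal for order-embeddings (Remark \ref{rmk:nouniv}), but there is a generic one.

\begin{thm*}[\ref{thm:generic}]
In the Polish space of codes of countably-based $\Cu$-semigroups, the codes of $\U$ form a dense $G_\delta$ set.
\end{thm*}

This contrasts with arbitrary countable semigroups and rings, among which there is no generic object \cite{IM24}.

Weak amalgamation is due to Ivanov \cite{I99} and to Kechris and Rosendal \cite{KR07}. Its relation with the Banach--Mazur game was established by Krawczyk and Kubi\'s \cite{KK21}, and by Kubi\'s \cite{K22} for categories in which diagrams commute exactly. Section \ref{sec:main} follows their scheme. An approximate version for Banach spaces was obtained by C\'uth, de Rancourt and Doucha \cite{CRD24}, from whom we borrow the word \emph{guard}. Barto\v{s} and Kubi\'s \cite{BK22} developed an approximate categorical theory based on near amalgamation. It includes a characterization of \Fra{} limits, the use of free completions, and a \Fra{} category with a non-homogeneous limit. Admissible morphisms, statement (iv) and example (1) are the Cuntz counterparts of those ideas. What is new here is the approximate weak theory, with its converse, for arbitrary subcategories of $\Cu$, together with the results on finite and generic $\Cu$-semigroups. Example (3) satisfies neither the amalgamation hypothesis of \cite{K22} nor that of \cite{BK22,CV24}.

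\medskip
\textbf{Organization of the paper.} \textbf{Section \ref{sec:prelim}} collects the facts that we need about finite-set comparison and introduces admissible morphisms. \textbf{Section \ref{sec:main}} proves the main theorem. \textbf{Section \ref{sec:examples}} treats the four examples, and \textbf{Section \ref{sec:generic}} proves that $\U$ is generic. Numbered references to \cite{CV24} follow its first arXiv version.

\section{Preliminaries on $\Cu$-semigroups and their limits}\label{sec:prelim}

\begin{prg}[\textbf{$\Cu$-semigroups}]
A \emph{positively ordered monoid} is a commutative monoid with a translation-invariant partial order in which $0$ is the least element. We write $x\ll y$ if every increasing sequence whose supremum dominates $y$ has a term that dominates $x$. Such a monoid is a \emph{$\Cu$-semigroup} if increasing sequences have suprema, every element is the supremum of a $\ll$-increasing sequence, and addition preserves both $\ll$ and suprema of increasing sequences. A \emph{$\Cu$-morphism} preserves $0$, $+$, $\leq$, $\ll$ and these suprema. (See \cite{APT18,CEI08}.) Composition will be written as juxtaposition.

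An element $x\in S$ is \emph{compact} if $x\ll x$, and $S_c$ denotes the submonoid of compact elements. A subset $B\subseteq S$ is a \emph{basis} if, whenever $x'\ll x$, there is $b\in B$ with $x'\ll b\ll x$. We call $S$ \emph{countably-based} if it has a countable basis.
\end{prg}

\begin{prg}[\textbf{Inductive limits}]
Every inductive sequence $(S_i,\sigma_{i,j})$ in $\Cu$ has a limit. A compatible family $\sigma_{i,\infty}\colon S_i\to S$ is the limit if and only if the following hold (see \cite{CEI08} and \cite[Section~2.1]{R12}).
\begin{itemize}
\item[(L1)] The union of the images of the maps $\sigma_{i,\infty}$ is a basis of $S$.
\item[(L2)] If $x',x,y\in S_i$ satisfy $x'\ll x$ and $\sigma_{i,\infty}(x)\leq\sigma_{i,\infty}(y)$, then $\sigma_{i,j}(x')\leq\sigma_{i,j}(y)$ for all large $j$.
\end{itemize}
The structure maps of limits named $S$, $T$ and $D$ will always be denoted by $\sigma$, $\tau$ and $\delta$.
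\end{prg}

\begin{prg}[\textbf{Finite-set comparison}]
Let $\alpha,\beta\colon C\to T$ be $\Cu$-morphisms and let $F\subseteq C$ be finite. As in \cite{C22,CV24}, we write $\alpha\simeq_F\beta$ if $\alpha(x')\leq\beta(x)$ and $\beta(x')\leq\alpha(x)$ for all $x'\ll x$ in $F$. This relation is reflexive and symmetric, and it is preserved by composition on the left. Also, $\alpha\simeq_{\gamma(F)}\beta$ implies $\alpha\gamma\simeq_F\beta\gamma$. Morphisms that compare on every finite set are equal.

We write $\alpha\simeq_F^k\beta$ if $\alpha$ and $\beta$ are joined by a chain of at most $k$ comparisons on $F$. A finite set $G\supseteq F$ \emph{refines} $F$ if, for all $x'\ll x$ in $F$, there is $y\in G$ with $x'\ll y\ll x$. For each $F$, we fix a finite set $F^+\supseteq F$ that contains a chain $x'\ll y_1\ll\dots\ll y_9\ll x$ for all $x'\ll x$ in $F$. We set $F^{++}:=(F^+)^+$.
\end{prg}

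\begin{lma}\label{lma:basic}
Let $F$ be a finite subset of a $\Cu$-semigroup $C$, and let $S=\lim S_i$.
\begin{itemize}
\item[(i)] If $\alpha\simeq_{F^+}^{10}\beta$, then $\alpha\simeq_F\beta$.
\item[(ii)] If $T$ is countably-based, then $\Hom_{\Cu}(C,T)$ is a countable union of sets whose members pairwise compare on $F$.
\item[(iii)] If $\alpha,\beta\colon C\to S_i$ satisfy $\sigma_{i,\infty}\alpha\simeq_{F^+}\sigma_{i,\infty}\beta$, then $\sigma_{i,j}\alpha\simeq_F\sigma_{i,j}\beta$ for all large $j$.
\item[(iv)] For every finite $H\subseteq S$ there are $i$ and a finite $G\subseteq S_i$ such that $\alpha\sigma_{i,\infty}\simeq_G\beta\sigma_{i,\infty}$ implies $\alpha\simeq_H\beta$.
\end{itemize}
\end{lma}
\begin{proof}
(i) Use one link of the chain $x'\ll y_1\ll\dots\ll y_9\ll x$ for each comparison.

(ii) Given $\alpha$, choose for each pair $x'\ll x$ in $F$ an element $b$ of a fixed countable basis with $\alpha(x')\ll b\ll\alpha(x)$. There are countably many possible outcomes. If $\alpha$ and $\beta$ have the same one, then $\alpha(x')\leq b\leq\beta(x)$ and $\beta(x')\leq b\leq\alpha(x)$ for each pair.

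(iii) Given $x'\ll x$ in $F$, take $y\in F^+$ with $x'\ll y\ll x$. Apply (L2) to $\alpha(x'),\alpha(y),\beta(x)$ and to $\beta(x'),\beta(y),\alpha(x)$.

(iv) By (L1), there is $i$ such that each pair $x'\ll x$ in $H$ admits $y'\ll y$ in $S_i$ with $x'\leq\sigma_{i,\infty}(y')$ and $\sigma_{i,\infty}(y)\leq x$. Let $G$ consist of these elements $y',y$.
\end{proof}

The following is the only result of \cite{CV24} on which the proof of the main theorem depends.

\begin{thm}[{\cite[Theorem~3.8]{CV24}}]\label{thm:cauchy}
Let $\alpha_n\colon C\to T$ be $\Cu$-morphisms such that, for every finite $F\subseteq C$, one has $\alpha_m\simeq_F\alpha_n$ for all large $m,n$. Then there is a unique $\Cu$-morphism $\alpha=\lim_n\alpha_n$ such that, for every finite $F\subseteq C$, one has $\alpha\simeq_F\alpha_n$ for all large $n$.
\end{thm}

From now on, $\cc$ is a nonempty subcategory of $\Cu$, and $\cc(A,B)$ is the set of $\cc$-morphisms from $A$ to $B$.

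\begin{dfn}
A \emph{$\cc$-limit} is an inductive sequence $(S_i,\sigma_{i,j})$ in $\cc$ together with its $\Cu$-limit $S$. It is \emph{countably presented} if every $S_i$ is countably-based, in which case so is $S$. It is \emph{cofinal} if every object of $\cc$ has a $\cc$-morphism to some $S_i$. Objects of $\cc$ are viewed as limits of constant sequences.

A $\Cu$-morphism $\alpha\colon C\to S$ with $C\in\cc$ is \emph{admissible} if, for every finite $F\subseteq C$, there are $i$ and $a\in\cc(C,S_i)$ with $\alpha\simeq_F\sigma_{i,\infty}a$. A $\Cu$-morphism $\phi\colon D\to S$ between $\cc$-limits is \emph{admissible} if each $\phi\delta_{i,\infty}$ is. An \emph{admissible isomorphism} is an isomorphism that is admissible and has an admissible inverse.
\end{dfn}

Note that these notions do not change when a sequence is replaced by a subsequence.

\begin{lma}\label{lma:adm}
Let $S$ be a $\cc$-limit and let $C\in\cc$.
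\begin{itemize}
\item[(i)] Admissible morphisms are closed under composition. A limit of admissible morphisms $C\to S$ is admissible.
\item[(ii)] For $k=1,2$, let $h_k\in\cc(C,B_k)$ and let $\phi_k\colon B_k\to S$ be admissible. If $\phi_1h_1\simeq_{F^{++}}\phi_2h_2$, then for all large $j$ there are $g_k\in\cc(B_k,S_j)$ with $g_1h_1\simeq_Fg_2h_2$. If $\phi_2=\sigma_{i,\infty}$, one can take $g_2=\sigma_{i,j}$.
\end{itemize}
\end{lma}
\begin{proof}
(i) Let $\alpha\colon C\to D$ and $\phi\colon D\to S$ be admissible. We can choose $\cc$-morphisms $a$, and then $b$, such that $\phi\alpha\simeq_{F^+}\phi\delta_{i,\infty}a\simeq_{F^+}\sigma_{j,\infty}ba$. Now use Lemma \ref{lma:basic}(i). The statement on limits follows from a chain of two comparisons in the same way.

(ii) Choose $l$ and $a_k\in\cc(B_k,S_l)$ such that $\phi_k$ and $\sigma_{l,\infty}a_k$ compare on $h_k(F^{++})$, taking $a_2=\sigma_{i,l}$ if $\phi_2=\sigma_{i,\infty}$. Then $\sigma_{l,\infty}a_1h_1\simeq_{F^{++}}^3\sigma_{l,\infty}a_2h_2$. By Lemma \ref{lma:basic}(i) and (iii), the maps $g_k:=\sigma_{l,j}a_k$ work for large $j$.
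\end{proof}

\section{Weak \Fra{} categories of Cuntz semigroups}\label{sec:main}

\subsection{Weak near amalgamation}

\begin{dfn}
Let $e\in\cc(C,C')$ and let $F\subseteq C$ be finite. We say that $e$ is \emph{$F$-amalgamating} if, for all $f_1\in\cc(C',B_1)$ and $f_2\in\cc(C',B_2)$, there are $B\in\cc$ and $g_k\in\cc(B_k,B)$ such that
\[
g_1f_1e\simeq_Fg_2f_2e.
\]
A $\cc$-limit $D$ is \emph{amalgamable} if, for every $i$ and every finite $F\subseteq D_i$, some $\delta_{i,j}$ is $F$-amalgamating.
\end{dfn}

If $e$ is $F$-amalgamating, then so is $he$ for any $\cc$-morphism $h$. If $e$ is $h(F)$-amalgamating, then $eh$ is $F$-amalgamating. The \emph{near amalgamation property} of \cite{CV24} says that $\id_C$ is $F$-amalgamating for all $C$ and $F$, that is, that every object is amalgamable.

\begin{dfn}
We call $\cc$ a \emph{weak \Fra{} category} if it satisfies the following.
\begin{itemize}
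\item[(JEP)] Any two objects have $\cc$-morphisms to a common object.
\item[(WNAP)] For every $C\in\cc$ and every finite $F\subseteq C$, there is an $F$-amalgamating morphism with domain $C$.
\item[(COF)] There is a countable set $\mathcal{O}$ of countably-based objects such that every object has a $\cc$-morphism to a member of $\mathcal{O}$.
\end{itemize}
\end{dfn}

Condition (COF) is the part of the separability condition of \cite[Definition~3.19]{CV24} that concerns objects. Lemma \ref{lma:basic}(ii) will make the part on morphisms unnecessary.

\begin{dfn}
Let $S$ be a $\cc$-limit and let $F\subseteq S_i$ be finite. An index $j\geq i$ \emph{guards} $(i,F)$ if, for every $f\in\cc(S_j,B)$, there are $k\geq j$ and $g\in\cc(B,S_k)$ with
\[
gf\sigma_{i,j}\simeq_F\sigma_{i,k}.
\]
We call $S$ a \emph{weak \Fra{} limit} if it is countably presented and cofinal, and every pair $(i,F)$ is guarded by some index.

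We call $S$ \emph{weakly homogeneous} if, for every pair $(i,F)$, there is $j\geq i$ with the following property: for every admissible $\beta\colon S_j\to S$ there is an admissible automorphism $\eta$ of $S$ with $\eta\beta\sigma_{i,j}\simeq_F\sigma_{i,\infty}$.
\end{dfn}

In the definition of a guard, $k$ can be taken arbitrarily large.

\begin{lma}\label{lma:necessary}
If $S$ is a weak \Fra{} limit, then $S$ is amalgamable and $\cc$ is a weak \Fra{} category.
\end{lma}
\begin{proof}
Let $j$ guard $(i,F^+)$ and let $f_k\in\cc(S_j,B_k)$ for $k=1,2$. There are $l$ and $g_k\in\cc(B_k,S_l)$ with $g_kf_k\sigma_{i,j}\simeq_{F^+}\sigma_{i,l}$. Hence, $\sigma_{i,j}$ is $F$-amalgamating. Cofinality now gives (JEP), (COF) and (WNAP).
\end{proof}

\subsection{Intertwinings}

\begin{prg}[\textbf{Schedules}]
Let $D$ be a countably-based $\cc$-limit. We first choose finite sets $K_n\subseteq D_n$ that eventually control all comparisons.

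For each pair $b'\ll b$ in a countable basis of $D$, use (L1) to find $l$ and $z'\ll z\ll z''$ in $D_l$ with $b'\leq\delta_{l,\infty}(z')$ and $\delta_{l,\infty}(z'')\leq b$. Enumerate these pairs $(z',z)$, and let $K_n$ consist of the images in $D_n$ of those among the first $n$ pairs for which $l\leq n$.

Now let $x'\ll x$ in $D_i$. Choose $x''$ with $x'\ll x''\ll x$, and basis elements with $\delta_{i,\infty}(x'')\ll b'\ll b\ll\delta_{i,\infty}(x)$. By (L2), the corresponding pair satisfies $\delta_{i,n}(x')\leq\delta_{l,n}(z')$ and $\delta_{l,n}(z)\leq\delta_{i,n}(x)$ for large $n$. Consequently, for every finite $H\subseteq D_i$ and all large $n$,
\begin{equation}\label{eq:control}
\alpha\simeq_{K_n}\beta\quad\text{implies}\quad\alpha\delta_{i,n}\simeq_H\beta\delta_{i,n}.
\end{equation}

A \emph{schedule} for $D$ is a sequence $(i_n,F_n)_n$ such that the indices $i_n$ strictly increase, $F_n$ is a finite subset of $D_{i_n}$ containing $K_{i_n}$, and $F_{n+1}$ refines $\delta_{i_n,i_{n+1}}(F_n)$. When a schedule is built recursively, each $i_n$ and each $F_n$ may be taken as large as we wish.
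\end{prg}

The next lemma is a version of \cite[Proposition~3.11]{CV24} with an explicit estimate.

\begin{lma}\label{lma:onesided}
Let $(i_n,F_n)_n$ be a schedule for $D$, let $T$ be a $\cc$-limit, and let $\alpha_n\colon D_{i_n}\to T$ be admissible morphisms with $\alpha_{n+1}\delta_{i_n,i_{n+1}}\simeq_{F_n}\alpha_n$. Then there is an admissible $\phi\colon D\to T$ such that $\phi\delta_{i_n,\infty}\simeq_{F_n}^3\alpha_n$ for all $n$.
\end{lma}
\begin{proof}
Passing to a subsequence, we may write $i_n=n$.

\textbf{Claim.} If $y'\ll z\ll y$ in $F_n$ and $m\geq n$, then $\alpha_m\delta_{n,m}(y')\leq\alpha_n(y)$ and $\alpha_n(y')\leq\alpha_m\delta_{n,m}(y)$.

\emph{Proof of the Claim.} We use induction on $m-n$, the case $m=n$ being clear. Let $m>n$ and write $\delta=\delta_{n,n+1}$. Both pairs $\delta(y')\ll\delta(z)$ and $\delta(z)\ll\delta(y)$ have an interpolant in $F_{n+1}$, so the induction hypothesis applies to them. We obtain
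\[
\alpha_m\delta_{n,m}(y')\leq\alpha_{n+1}\delta(z)\leq\alpha_n(y)
\quad\text{and}\quad
\alpha_n(y')\leq\alpha_{n+1}\delta(z)\leq\alpha_m\delta_{n,m}(y),
\]
which proves the claim.

Since $F_{n+1}$ refines $\delta_{n,n+1}(F_n)$, the claim gives
\begin{equation}\label{eq:tail}
\alpha_m\delta_{n,m}\simeq_{F_n}\alpha_{n+1}\delta_{n,n+1}\qquad(m>n).
\end{equation}
Given a finite $H\subseteq D_i$, combine \eqref{eq:tail} with \eqref{eq:control} for $H^+$. This shows that $\alpha_m\delta_{i,m}\simeq_H\alpha_{m'}\delta_{i,m'}$ for all large $m,m'$. By Theorem \ref{thm:cauchy}, the limit $\phi_i:=\lim_m\alpha_m\delta_{i,m}$ exists, and it is admissible by Lemma \ref{lma:adm}(i). Uniqueness of limits gives $\phi_{i+1}\delta_{i,i+1}=\phi_i$, so these maps induce an admissible $\phi\colon D\to T$. Finally, for large $m$,
\[
\phi_n\simeq_{F_n}\alpha_m\delta_{n,m}\simeq_{F_n}\alpha_{n+1}\delta_{n,n+1}\simeq_{F_n}\alpha_n.\qedhere
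\]
\end{proof}

\begin{prop}[Back and forth]\label{prp:backforth}
Let $S$ and $T$ be weak \Fra{} limits, and let $F\subseteq S_i$ be finite. Then there is $i'\geq i$ such that, for every $j$ and every $f\in\cc(S_{i'},T_j)$, there is an admissible isomorphism $\phi\colon S\to T$ with
\[
\phi\sigma_{i,\infty}\simeq_F\tau_{j,\infty}f\sigma_{i,i'}.
\]
In particular, any two weak \Fra{} limits are admissibly isomorphic.
\end{prop}
\begin{proof}
We build schedules $(i_n,F_n)_n$ for $S$ and $(j_n,G_n)_n$ for $T$. Start with $i_0:=i$ and $F_0\supseteq F^+$, and let $i'=i_0'$ guard $(i_0,F_0^+)$. Given $f$, set $j_0:=j$ and $f_0:=f$.

Assume that we have $(i_n,F_n)$, a guard $i_n'$ of $(i_n,F_n^+)$, and $f_n\in\cc(S_{i_n'},T_{j_n})$. Set $\alpha_n:=f_n\sigma_{i_n,i_n'}$. Choose $G_n\supseteq\alpha_n(F_n^+)$ and a guard $j_n'$ of $(j_n,G_n^+)$. Applying the guard $i_n'$ to $\tau_{j_n,j_n'}f_n$, we get $i_{n+1}>i_n'$ and $g_n\in\cc(T_{j_n'},S_{i_{n+1}})$ such that $\beta_n:=g_n\tau_{j_n,j_n'}$ satisfies
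\begin{equation}\label{eq:bf1}
\beta_n\alpha_n\simeq_{F_n^+}\sigma_{i_n,i_{n+1}}.
\end{equation}
Next, choose $F_{n+1}\supseteq\beta_n(G_n^+)$ and a guard $i_{n+1}'$ of $(i_{n+1},F_{n+1}^+)$. Applying the guard $j_n'$ to $\sigma_{i_{n+1},i_{n+1}'}g_n$, we get $j_{n+1}>j_n'$ and $f_{n+1}$ such that
\begin{equation}\label{eq:bf2}
\alpha_{n+1}\beta_n\simeq_{G_n^+}\tau_{j_n,j_{n+1}}.
\end{equation}
This completes the recursion.

By \eqref{eq:bf1} and \eqref{eq:bf2},
\[
\alpha_{n+1}\sigma_{i_n,i_{n+1}}\simeq_{F_n^+}\alpha_{n+1}\beta_n\alpha_n\simeq_{F_n^+}\tau_{j_n,j_{n+1}}\alpha_n.
\]
Thus, Lemma \ref{lma:onesided} applies to the maps $\tau_{j_n,\infty}\alpha_n$. By symmetry, it also applies to the maps $\sigma_{i_{n+1},\infty}\beta_n$. We obtain admissible morphisms $\phi\colon S\to T$ and $\psi\colon T\to S$ with
\[
\phi\sigma_{i_n,\infty}\simeq_{F_n}^3\tau_{j_n,\infty}\alpha_n
\quad\text{and}\quad
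\psi\tau_{j_n,\infty}\simeq_{G_n}^3\sigma_{i_{n+1},\infty}\beta_n.
\]
For $n=0$, the first relation gives the comparison in the statement. Further,
\[
\psi\phi\sigma_{i_n,\infty}\simeq_{F_n}^3\psi\tau_{j_n,\infty}\alpha_n\simeq_{F_n}^3\sigma_{i_{n+1},\infty}\beta_n\alpha_n\simeq_{F_n}\sigma_{i_n,\infty}.
\]
Given a finite $H\subseteq S_l$, apply \eqref{eq:control} for $H^+$ to each of these seven comparisons. We get $\psi\phi\sigma_{l,\infty}\simeq_H\sigma_{l,\infty}$, and hence $\psi\phi=\id_S$. Symmetrically, $\phi\psi=\id_T$.

For the last assertion, note that some $f$ exists because $T$ is cofinal.
\end{proof}

\begin{prop}[Homogeneity]\label{prp:homog}
Let $S$ be a weak \Fra{} limit, let $e\in\cc(C,C')$ be $F^+$-amalgamating, and let $\alpha,\beta\colon C'\to S$ be admissible. Then $\eta\alpha e\simeq_F\beta e$ for some admissible automorphism $\eta$ of $S$.
\end{prop}
\begin{proof}
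Choose $i$ and $a,b\in\cc(C',S_i)$ with $\alpha e\simeq_{F^+}\sigma_{i,\infty}ae$ and $\beta e\simeq_{F^+}\sigma_{i,\infty}be$. Set $H:=ae(F^+)\cup be(F^+)$, and let $i'$ be given by Proposition \ref{prp:backforth} for $H$, with $T=S$. Since $e$ is $F^+$-amalgamating and $S$ is cofinal, there are $j$ and $g_1,g_2\in\cc(S_{i'},S_j)$ with
\[
g_1\sigma_{i,i'}ae\simeq_{F^+}g_2\sigma_{i,i'}be.
\]
The choice of $i'$ provides admissible automorphisms $\eta_k$ with $\eta_k\sigma_{i,\infty}\simeq_H\sigma_{j,\infty}g_k\sigma_{i,i'}$. Then
\[
\eta_1\alpha e\simeq_{F^+}^2\sigma_{j,\infty}g_1\sigma_{i,i'}ae\simeq_{F^+}\sigma_{j,\infty}g_2\sigma_{i,i'}be\simeq_{F^+}^2\eta_2\beta e,
\]
and $\eta:=\eta_2^{-1}\eta_1$ is as desired.
\end{proof}

\subsection{The Banach--Mazur game}

\begin{dfn}[cf.\ \cite{KK21,K22}]
Let $S$ be a $\cc$-limit. In the game $\BM(\cc,S)$, Eve chooses an object $X_0\in\cc$, Odd chooses a $\cc$-morphism $X_0\to X_1$, Eve chooses a $\cc$-morphism $X_1\to X_2$, and so on. The \emph{outcome} is the $\cc$-limit $X=\lim X_n$. Odd wins if $X$ is admissibly isomorphic to $S$, and Eve wins otherwise.
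\end{dfn}

\begin{prop}[Existence]\label{prp:exist}
If $\cc$ is a weak \Fra{} category, then either player can ensure that the subsequence of objects chosen by that player defines a weak \Fra{} limit.
\end{prop}
\begin{proof}
Let $\mathcal{O}$ be as in (COF), and denote by $S_0,S_1,\ldots$ the objects chosen by our player. Each move will be followed by a morphism into a member of $\mathcal{O}$, so that $S_n\in\mathcal{O}$. Fix a countable basis of each member of $\mathcal{O}$. The player has three kinds of tasks.
\begin{itemize}
\item[(T1)] For each $A\in\mathcal{O}$, arrange that $\cc(A,S_n)\neq\emptyset$ for some $n$.
\item[(T2)] For each $i$ and each finite subset $F$ of the basis of $S_i$, arrange that some $\sigma_{i,j}$ is $F^+$-amalgamating.
\item[(T3)] Once (T2) has produced $j$ for $(i,F)$, choose for each $B\in\mathcal{O}$ a countable set $\Delta\subseteq\cc(S_j,B)$ such that every member of $\cc(S_j,B)$ compares on $\sigma_{i,j}(F^+)$ with a member of $\Delta$. This is possible by Lemma \ref{lma:basic}(ii). For each $f\in\Delta$, arrange that $gf\sigma_{i,j}\simeq_{F^+}\sigma_{i,k}$ for some $k\geq j$ and $g\in\cc(B,S_k)$.
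\end{itemize}
Once a task has appeared, it can be completed in a single move from any later position. For (T1) use (JEP), and for (T2) apply (WNAP) to the image of $F^+$ in the current object. For (T3), amalgamate $f$ with the map from $S_j$ to the current object, using that $\sigma_{i,j}$ is $F^+$-amalgamating. Each move creates only countably many tasks, so the player can attend to all of them by the usual bookkeeping.

The resulting limit is cofinal by (T1). Let $i,F,j$ be as in (T2), and let $f'\in\cc(S_j,B')$. Choose $h\in\cc(B',B)$ with $B\in\mathcal{O}$, and $f\in\Delta$ that compares with $hf'$ on $\sigma_{i,j}(F^+)$. With $g$ as in (T3), we have
\[
ghf'\sigma_{i,j}\simeq_{F^+}gf\sigma_{i,j}\simeq_{F^+}\sigma_{i,k}.
\]
Hence, $j$ guards $(i,F)$. This is enough, because comparison on any finite subset of $S_i$ is implied by comparison on some finite subset of its basis.
\end{proof}

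\begin{prop}[Obstruction]\label{prp:eve}
Assume that $\cc$ is not a weak \Fra{} category, and let $S$ be a countably presented $\cc$-limit. Then Eve can ensure that the outcome has no admissible morphism to $S$.
\end{prop}
\begin{proof}
If $S$ is not cofinal, Eve opens with an object that has no $\cc$-morphism to any $S_i$. Otherwise (JEP) and (COF) hold, so (WNAP) fails for some $C$ and $F$. By Lemma \ref{lma:basic}(ii), we can write $\Hom_{\Cu}(C,S)=\bigcup_{n\geq1}P_n$, where the members of each $P_n$ pairwise compare on $F^{++}$.

Eve opens with $X_0:=C$. Let $n\geq1$, and let $e\colon C\to X_{2n-1}$ be the composition of the moves made so far. Choose $f_k\colon X_{2n-1}\to B_k$, for $k=1,2$, witnessing that $e$ is not $F$-amalgamating. By Lemma \ref{lma:adm}(ii), there is $k$ such that no admissible $\phi\colon B_k\to S$ satisfies $\phi f_ke\in P_n$. Eve plays this $f_k$.

Suppose that the outcome has an admissible morphism to $S$. Its composition with $X_0\to X$ belongs to some $P_n$. Its composition with $X_{2n}\to X$ then contradicts Eve's choice.
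\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
For any nonempty subcategory $\cc\subseteq\Cu$, the following are equivalent.
\begin{itemize}
\item[(a)] $\cc$ is a weak \Fra{} category.
\item[(b)] $\cc$ has a weak \Fra{} limit.
\item[(c)] Some countably presented $\cc$-limit is cofinal and weakly homogeneous.
\item[(d)] Odd has a winning strategy in $\BM(\cc,S)$ for some countably presented $S$.
\item[(e)] Eve has no winning strategy in $\BM(\cc,S)$ for some countably presented $S$.
\end{itemize}
Assume that they hold, and let $S$ be a weak \Fra{} limit. Then:
\begin{itemize}
\item[(i)] Every limit as in \textup{(b)--(e)} is admissibly isomorphic to $S$.
\item[(ii)] Every countably-based amalgamable $\cc$-limit has an admissible morphism to $S$.
\item[(iii)] If $D$ is an amalgamable $\cc$-limit, $\alpha,\beta\colon D\to S$ are admissible and $F\subseteq D$ is finite, then $\eta\alpha\simeq_F\beta$ for some admissible automorphism $\eta$ of $S$.
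\item[(iv)] $\cc$ has near amalgamation if and only if the conclusion of \textup{(iii)} holds for every object $D$ of $\cc$. In that case, every $\cc$-limit is amalgamable.
\end{itemize}
\end{thm}
\begin{proof}
Proposition \ref{prp:exist} and Lemma \ref{lma:necessary} show that (a) and (b) are equivalent. If they hold, Propositions \ref{prp:exist} and \ref{prp:backforth} give Odd a winning strategy for any weak \Fra{} limit, so (d) holds. Clearly (d) implies (e), and (e) implies (a) by Proposition \ref{prp:eve}.

Let $S$ be a weak \Fra{} limit and let $F\subseteq S_i$ be finite. By Lemma \ref{lma:necessary}, some $\sigma_{i,j}$ is $F^+$-amalgamating. Applying Proposition \ref{prp:homog} to $\sigma_{j,\infty}$ and an arbitrary admissible morphism $S_j\to S$, we see that $S$ is weakly homogeneous. Thus, (b) implies (c).

Conversely, let $S$ be as in (c), and let $j$ witness weak homogeneity for $(i,F^{++})$. Given $f\in\cc(S_j,B)$, cofinality provides an admissible $\phi\colon B\to S$. There is an admissible automorphism $\eta$ with $\eta\phi f\sigma_{i,j}\simeq_{F^{++}}\sigma_{i,\infty}$. By Lemma \ref{lma:adm}(ii), we have $gf\sigma_{i,j}\simeq_F\sigma_{i,k}$ for some $k\geq j$ and $g\in\cc(B,S_k)$. Hence, $j$ guards $(i,F)$, and $S$ is a weak \Fra{} limit.

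(i) For (b) and (c), use the previous paragraph and Proposition \ref{prp:backforth}. Let $T$ be as in (d) or (e). Eve has a strategy whose outcomes are all admissibly isomorphic to $S$. This strategy is not winning in $\BM(\cc,T)$, so $T$ is admissibly isomorphic to $S$.

(ii) Let $D$ be countably-based and amalgamable. Choose a schedule $(i_n,F_n)_n$ such that $e_n:=\delta_{i_n,i_{n+1}}$ is $F_n^+$-amalgamating. We define admissible maps $\gamma_n\colon D_{i_{n+1}}\to S$ recursively, starting from an arbitrary $\gamma_0$. Given $\gamma_n$, take any admissible $\gamma\colon D_{i_{n+2}}\to S$. By Proposition \ref{prp:homog}, there is an admissible automorphism $\eta$ with $\eta\gamma e_{n+1}e_n\simeq_{F_n}\gamma_ne_n$. Set $\gamma_{n+1}:=\eta\gamma$. Now apply Lemma \ref{lma:onesided} to the maps $\gamma_ne_n$.

(iii) Let $G\subseteq D_i$ be given by Lemma \ref{lma:basic}(iv) for $F$, and choose $j$ such that $\delta_{i,j}$ is $G^+$-amalgamating. Proposition \ref{prp:homog}, applied to $\alpha\delta_{j,\infty}$ and $\beta\delta_{j,\infty}$, gives $\eta$ with $\eta\alpha\delta_{i,\infty}\simeq_G\beta\delta_{i,\infty}$. Hence, $\eta\alpha\simeq_F\beta$.

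(iv) Under near amalgamation every identity is $F$-amalgamating, so every $\cc$-limit is amalgamable and (iii) applies to it. Conversely, assume the conclusion of (iii) for objects. Let $f_k\in\cc(C,B_k)$ and let $F\subseteq C$ be finite. Choose admissible maps $\phi_k\colon B_k\to S$, and then $\eta$ with $\eta\phi_1f_1\simeq_{F^{++}}\phi_2f_2$. By Lemma \ref{lma:adm}(ii), the maps $f_1,f_2$ can be amalgamated on $F$.
\end{proof}

\begin{rmk}
A \Fra{} category in the sense of \cite{CV24} is a weak \Fra{} category with near amalgamation. Its \Fra{} sequences define weak \Fra{} limits, since $i$ guards $(i,F)$ and (JEP) then gives cofinality. The almost factorization property \cite[Definition~3.24]{CV24} says that every $\dd$-morphism from an object of $\cc$ to a $\cc$-limit is admissible. Therefore, Theorem \ref{thm:main} contains \cite[Theorem~3.27]{CV24}. Here the morphisms produced are understood relative to the given sequences, as they are in the proof of that theorem.
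\end{rmk}

\section{Examples}\label{sec:examples}

The finite $\Cu$-semigroups are the finite positively ordered monoids. All their elements are compact, so two morphisms that compare on a whole finite domain are equal. By an \emph{order-embedding} we always mean one that is a $\Cu$-morphism.

\subsection{The almost factorization property cannot be omitted}

Recall from \cite[Definition~3.25]{CV24} that $\alpha\colon D\to S$ is a morphism of the completion $\overline{\cc}$ if, for every $\cc$-sequence with limit $D$, it is induced by an approximate intertwining into \emph{some} $\cc$-sequence with limit $S$.

\begin{prg}
\emph{The category $\pp$} has as objects the chains $L_n=\{0<1<\dots<n\}$ for $n\geq2$, with addition given by the maximum. We call $n\in L_n$ \emph{marked} if $n$ is odd; no other element is marked. The morphisms are the order-embeddings $f$ such that $f(x)$ is marked if and only if $x$ is.
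\end{prg}

\begin{thm}
The category $\pp$ is \Fra{} in the sense of \cite{CV24}. If $S$ is its limit, then there are $\overline{\pp}$-morphisms $\alpha,\beta\colon L_2\to S$ such that no $\Cu$-automorphism $\eta$ of $S$ satisfies $\eta\alpha\simeq_{L_2}\beta$.
\end{thm}
\begin{proof}
Let $\Lambda:=\mathbb{Q}\cap[0,1]$. Write $\Lambda$ as the union of a chain of finite sets $\Lambda_i$, starting from $\Lambda_0=\{0,\frac13,\frac23,1\}$ and adding two points at each step. This is a $\pp$-sequence in which $1$ is always marked. Its limit $S$ has $S_c=\Lambda$ as a basis.

Call an order-embedding $L_n\to\Lambda$ \emph{good} if an element is sent to $1$ exactly when it is marked. Every $L_n$ has a good embedding. Since $\Lambda$ is densely ordered, good embeddings extend along $\pp$-morphisms to good embeddings, and each of them is a $\pp$-morphism into some $\Lambda_i$. It follows that $\pp$ has joint embedding and amalgamation, and that $(\Lambda_i)_i$ is a \Fra{} sequence. As $\pp$ is countable, it is a \Fra{} category.

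We can also exhaust $\Lambda$ by starting from $\{0,\frac12,1\}$ and adding two points at each step. This is a second $\pp$-sequence with limit $S$, and it has no marked elements.

Let $\alpha$ and $\beta$ be the embeddings of $L_2$ with images $\{0,\frac12,1\}$ and $\{0,\frac13,\frac23\}$. Then $\alpha$ factors through a $\pp$-morphism into the second sequence, and $\beta$ through a $\pp$-morphism into the first. The only $\pp$-sequence with limit $L_2$ is the constant one, so both are $\overline{\pp}$-morphisms. Any automorphism $\eta$ fixes the largest element $1$ of $S$, and therefore $\eta\alpha(2)=1\not\leq\beta(2)$.
\end{proof}

\subsection{Finite $\Cu$-semigroups}

\begin{prg}\label{prg:f}
\emph{The category $\ff$} consists of all finite $\Cu$-semigroups and all order-embeddings.

Let $S$ be an $\ff$-limit. By (L1) and (L2), the maps $\sigma_{i,\infty}$ are order-embeddings, and the union of their images is $S_c$, which is a basis. Hence, a $\Cu$-morphism between $\ff$-limits is admissible if and only if it is an order-embedding. The same holds in any full subcategory of $\ff$.
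\end{prg}

\begin{prg}[\textbf{Failure of amalgamation}]\label{prg:fail}
For $n\geq1$, let $E_n:=\{0,1,\ldots,n,\infty\}$, where sums larger than $n$ are $\infty$. Let $A_0=\{0<a<b<\infty\}$, where any sum of two nonzero elements is $\infty$. It embeds into $B_1:=E_3$ by $a\mapsto2$ and $b\mapsto3$. It also embeds into $B_2:=\{0<y<a<b<\infty\}$, where $y+y=y$, $y+a=a$, and all other sums of two nonzero elements are $\infty$.

In an amalgam of $B_1$ and $B_2$ over $A_0$, we would have
\[
\infty=y+b=y+a+1=a+1=b.
\]
Thus, $\ff$ does not have near amalgamation.
\end{prg}

We now find enough objects over which amalgamation is possible.

\begin{dfn}
A finite $\Cu$-semigroup $A$ with largest element $\infty$ is \emph{self-dual} if $A\setminus\{\infty\}$ has a largest element $d$ and an involution $a\mapsto a^*$ such that
\[
a+x\leq d\iff x\leq a^*\qquad(a\leq d,\ x\in A).
\]
\end{dfn}

For instance, $E_n$ is self-dual with $a^*=n-a$. The following construction is a variant of the doubling used to add an involution to a residuated lattice; see \cite{GR04}.

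\begin{lma}\label{lma:double}
Every finite $\Cu$-semigroup order-embeds into a self-dual one.
\end{lma}
\begin{proof}
Let $P$ be a finite $\Cu$-semigroup. Let $Q$ be the set of its nonempty downward closed subsets, ordered by inclusion, where $X+Z$ is the downward closure of the set of sums. Then $Q$ is a positively ordered monoid, and $P$ order-embeds into it by $p\mapsto\{x\mid x\leq p\}$.

For $X\in Q$ and a possibly empty downward closed set $Y$, put $Y-X:=\{p\in P\mid p+x\in Y\text{ for all }x\in X\}$. This set is downward closed, increasing in $Y$ and decreasing in $X$. It is nonempty exactly when $X\subseteq Y$. Further, $Y-\{0\}=Y$ and $(Y-X)-Z=Y-(X+Z)$.

Form $A$ by adding to $Q$ a new element $Y'$ for each downward closed set $Y$. Define
\[
X+Y'=Y'+X:=(Y-X)'\quad(X\in Q),\qquad Y'+Z':=\emptyset'.
\]
Place the new elements above $Q$, with $Y'\leq Z'$ if and only if $Z\subseteq Y$. The properties listed above show that $A$ is a positively ordered monoid, with $\infty=\emptyset'$ and $d=\{0\}'$. For $X,Y\in Q$, we always have $X+Y\leq d$, we never have $X'+Y'\leq d$, and $X+Y'\leq d$ holds exactly when $X\subseteq Y$. Hence, exchanging $X$ and $X'$ makes $A$ self-dual.
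\end{proof}

\begin{prop}\label{prp:base}
If $A$ is self-dual and $n\geq1$, then $A^n$ is an amalgamable object of $\ff$.
\end{prop}
\begin{proof}
Set $R:=A^n$, and regard $R$ as an ordered submonoid of two finite $\Cu$-semigroups $B$ and $C$. Call a downward closed set $\Omega\subseteq B\times C$ \emph{balanced} if, for all $x\in R$, $b\in B$ and $c\in C$,
\[
(b+x,c)\in\Omega\iff(b,x+c)\in\Omega.
\]
Write $p\preceq q$ if every balanced set containing $q$ contains $p$. This preorder contains the product order. It is compatible with addition, because $\{p\mid p+t\in\Omega\}$ is balanced whenever $\Omega$ is. The associated partially ordered quotient $Z$ is a finite $\Cu$-semigroup, and the natural maps from $B$ and $C$ to $Z$ agree on $R$. By symmetry, it remains to show that $B\to Z$ is an order-embedding. For this, we fix $b_0\in B$ and find a balanced set $\Omega$ such that $(b,0)\in\Omega$ if and only if $b\leq b_0$.

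For $y\in A$, let $y^{[r]}\in R$ have $y$ in the $r$-th coordinate and $\infty$ in the others. Note that $x+y^{[r]}=(x_r+y)^{[r]}$ for $x\in R$. For $c\in C$, define
\[
V(c):=\{a\in R\mid c+(a_r^*)^{[r]}\leq d^{[r]}\text{ for every $r$ with }a_r\neq\infty\}.
\]
Then $0\in V(0)$, and $V(c)$ shrinks as $c$ grows.

\textbf{Claim.} Let $x\in R$ and $c\in C$. If $a\in V(c)$, then $x+a\in V(x+c)$. If $a\in V(x+c)$, then $x+a'\leq a$ for some $a'\in V(c)$.

\emph{Proof of the Claim.} Let $a\in V(c)$, and let $r$ satisfy $x_r+a_r\neq\infty$. From $a_r+x_r+(x_r+a_r)^*\leq d$ we get $x_r+(x_r+a_r)^*\leq a_r^*$. Therefore,
\[
x+c+((x_r+a_r)^*)^{[r]}\leq c+(a_r^*)^{[r]}\leq d^{[r]},
\]
which proves the first assertion.

Now let $a\in V(x+c)$. If $a_r=\infty$, set $a_r':=\infty$. Otherwise, we have $c+(x_r+a_r^*)^{[r]}\leq d^{[r]}$. Since $c\geq0$ and $R\to C$ is an order-embedding, this gives $x_r+a_r^*\leq d$, and we set $a_r':=(x_r+a_r^*)^*$. Then $a'\in V(c)$. Also, $a_r^*+x_r+a_r'\leq d$ implies $x_r+a_r'\leq a_r^{**}=a_r$. This proves the claim.

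Finally, set
\[
\Omega:=\{(b,c)\mid b+a\leq b_0\text{ for some }a\in V(c)\}.
\]
This set is downward closed, and it is balanced by the claim. Since $0\in V(0)$, we have $(b,0)\in\Omega$ if and only if $b\leq b_0$.
\end{proof}

\begin{thm}\label{thm:U}
The category $\ff$ is weak \Fra{}. A countably-based $\Cu$-semigroup $S$ is isomorphic to its limit $\U$ if and only if the following hold.
\begin{itemize}
\item[(U1)] $S_c$ is a basis of $S$.
\item[(U2)] Every finite subset of $S_c$ lies in a finite self-dual submonoid of $S_c$.
\item[(U3)] For every $\ff$-morphism $f\colon A\to B$ with $A$ self-dual, and every order-embedding $\alpha\colon A\to S$, there is an order-embedding $\beta\colon B\to S$ with $\beta f=\alpha$.
\end{itemize}
\end{thm}
\begin{proof}
Direct sums give (JEP), and (COF) holds because there are countably many isomorphism types. Lemma \ref{lma:double} and Proposition \ref{prp:base} give (WNAP).

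Write $\U=\lim S_i$. Property (U1) was noted in \ref{prg:f}. For (U2), let $j$ guard $(i,S_i)$ and embed $S_j$ into a self-dual $A$. The guard provides a copy of $A$ in $\U_c$ that contains the image of $S_i$. For (U3), take any order-embedding $\beta_0\colon B\to\U$. By Theorem \ref{thm:main}(iii), there is an automorphism $\eta$ with $\eta\beta_0f=\alpha$.

Conversely, let $S$ satisfy (U1)--(U3). The set $S_c$ is countable, since it is contained in every basis. By (U2), it is the union of a chain $(S_i)_i$ of finite self-dual submonoids, and $S=\lim S_i$ by (U1). By (U3), the index $i$ guards every pair $(i,F)$. Applying (U3) to $S_0\to S_0\oplus B$ shows that the limit is cofinal. Hence, $S\cong\U$ by Theorem \ref{thm:main}(i).
\end{proof}

\subsection{Guards that depend on the finite set}

In $\ff$, amalgamation is recovered by passing to a cofinal subcategory. In the next example this is impossible.

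\begin{prg}
\emph{The category $\ff^\omega$} has as objects the products $\prod_{n\in\N}C_n$ of finite $\Cu$-semigroups in which all but finitely many $C_n$ equal the semigroup $A_0$ of \ref{prg:fail}. Its morphisms are the products $\prod_nf_n$ of order-embeddings in which all but finitely many $f_n$ are the identity.

With pointwise order and addition, such a product is a countably-based $\Cu$-semigroup. One has $x\ll y$ if and only if $x\leq y$ and $x$ has finite support.
\end{prg}

\begin{thm}
The category $\ff^\omega$ is weak \Fra{}, but none of its morphisms is $F$-amalgamating for every finite set $F$. In particular, it has no amalgamable object and no cofinal full \Fra{} subcategory, and it fails the exact weak amalgamation property of \cite{K22}.
\end{thm}
\begin{proof}
There are countably many isomorphism types, and (JEP) holds coordinatewise. Let $F\subseteq\prod_nC_n$ be finite. Choose $N$ such that all finitely supported members of $F$ vanish in the coordinates $n\geq N$. Two morphisms that agree in the coordinates $n<N$ then compare on $F$. Let $e$ embed $C_n$ into a self-dual semigroup for $n<N$, and be the identity elsewhere. Then $e$ is $F$-amalgamating: use Proposition \ref{prp:base} in the coordinates $n<N$, and joint embedding in the others.

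Now let $e$ be any morphism, and choose $n$ with $e_n=\id_{A_0}$. Let $F$ be the copy of $A_0$ in the $n$-th coordinate. The two extensions from \ref{prg:fail}, applied in this coordinate, show that $e$ is not $F$-amalgamating.
\end{proof}

\subsection{Elementary $\Cu$-semigroups}

Let $\ee$ be the full subcategory of $\ff$ on the semigroups $E_n$. It was observed in \cite[Remark~4.15]{CV24} that $\ee$ is not \Fra{}. The converse part of our theorem gives more.

\begin{thm}
The category $\ee$ fails \textup{(WNAP)}. For every $\ee$-limit $S$, Eve can ensure that the outcome does not order-embed into $S$.
\end{thm}
\begin{proof}
The order-embeddings $E_m\to E_M$ are given by $1\mapsto l$, where $lm\leq M<l(m+1)$. To an order-embedding $e\colon E_1\to E_m$ we attach the nonempty real interval
\[
J(e):=\left(\frac{e(1)}{m+1},\frac{e(1)}{m}\right].
\]
The inequalities above give $J(fe)\subseteq J(e)$ for every $\ee$-morphism $f$. Let $f_1\colon E_m\to E_{2m}$ and $f_2\colon E_m\to E_{2m+1}$ both send $1$ to $2$. Then $J(f_1e)$ and $J(f_2e)$ are disjoint, so $f_1e$ and $f_2e$ cannot be amalgamated. Thus, no morphism with domain $E_1$ is $E_1$-amalgamating. The second assertion follows from Proposition \ref{prp:eve} and \ref{prg:f}.
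\end{proof}

\section{The generic $\Cu$-semigroup}\label{sec:generic}

We finish by showing that $\U$, although built from finite objects, is generic among all countably-based $\Cu$-semigroups. A standard Borel space of such semigroups was introduced in \cite{FTT13}. We use a similar coding, which comes with a natural topology.

\begin{prg}[\textbf{The space of codes}]
Let $W$ be the free commutative monoid on generators $w_0,w_1,\ldots$. A \emph{presentation} of a $\Cu$-semigroup $S$ is a monoid morphism $\pi\colon W\to S$ whose image is a basis. Its \emph{code} is the relation on $W$ given by
\[
u\prec v\iff\pi(u)\ll\pi(v).
\]
Every countably-based $\Cu$-semigroup has a presentation. We denote by $\mathcal{X}$ the set of all codes, with the topology inherited from $2^{W\times W}$.
\end{prg}

\begin{lma}
The space $\mathcal{X}$ is Polish, and a code determines its $\Cu$-semigroup up to isomorphism.
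\end{lma}
\begin{proof}
Every code satisfies the following conditions, which define a $G_\delta$ subset of $2^{W\times W}$.
\begin{itemize}
\item[(1)] $\prec$ is transitive and additive, and $0\prec v$ for all $v$.
\item[(2)] If $u_1,u_2\prec v$, then $u_1,u_2\prec u\prec v$ for some $u$.
\item[(3)] If $u\prec v_1+v_2$, then $u\prec u_1+u_2$ for some $u_1\prec v_1$ and $u_2\prec v_2$.
\item[(4)] If $u'\prec v$, and every $t\prec u$ satisfies $t\prec u'$, then $u\prec v$.
\end{itemize}
For the converse we use the round ideal completion (cf.\ \cite[Section~3.1]{APT18}). Given $\prec$ with (1)--(4), let $S$ consist of the nonempty sets $I\subseteq W$ that are downward closed and upward directed for $\prec$. Order $S$ by inclusion, and let $I+J$ be the set of all $u$ with $u\prec v+w$ for some $v\in I$ and $w\in J$. By (1)--(3), this is a positively ordered monoid and $\pi(v):=\{u\mid u\prec v\}$ is a monoid morphism $W\to S$. Suprema of increasing sequences are unions, and each $I$ is the union of the sets $\pi(v_n)$ for a cofinal $\prec$-increasing sequence $(v_n)_n$ in $I$. Hence, $I\ll J$ if and only if $I\subseteq\pi(v)$ for some $v\in J$. It follows that $S$ is a $\Cu$-semigroup presented by $\pi$. By (4), its code is $\prec$.

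Finally, if $\prec$ is the code of a presentation $\pi'\colon W\to S'$, then $x\mapsto\{u\mid\pi'(u)\ll x\}$ is an isomorphism $S'\to S$, with inverse $I\mapsto\sup\pi'(I)$.
\end{proof}

The next lemma is a standard use of Dickson's lemma; compare \cite{BvA02}.

\begin{lma}\label{lma:resfin}
Let $M$ be a finitely generated positively ordered monoid, and let $H\subseteq M$ be finite. Then there are a self-dual finite $\Cu$-semigroup $A$ and an order-preserving monoid morphism $\rho\colon M\to A$ such that $\rho(x)\leq\rho(b)$ implies $x\leq b$ for all $x\in M$ and $b\in H$.
\end{lma}
\begin{proof}
Fix $b\in H$. Write $x\preceq y$ if $y+z\leq b$ implies $x+z\leq b$ for every $z\in M$. This is an additive preorder that contains $\leq$, and $x\preceq b$ implies $x\leq b$.

Let $q\colon\N^r\to M$ be a surjective monoid morphism. The set $\{t\mid q(t)\not\leq b\}$ is upward closed in $\N^r$. By Dickson's lemma, it has finitely many minimal elements; let $L$ bound their coordinates. Whether $q(t+s)\leq b$ holds does not change if the coordinates of $t$ are truncated at $L$. Hence, the partially ordered quotient of $(M,\preceq)$ is finite. Take the product of these quotients over $b\in H$, and apply Lemma \ref{lma:double}.
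\end{proof}

\begin{thm}\label{thm:generic}
The codes of $\U$ form a dense $G_\delta$ subset of $\mathcal{X}$.
\end{thm}
\begin{proof}
Let $\pi\colon W\to S$ be a presentation with code $\prec$. The compact elements of $S$ are the elements $\pi(u)$ with $u\prec u$. For two such elements, $\pi(u)\leq\pi(v)$ holds if and only if $u\prec v$. Thus, given a finite $\Cu$-semigroup $A$ and a tuple $(u_a)_{a\in A}$ in $W$, it is a clopen condition on the code that $a\mapsto\pi(u_a)$ is an order-embedding. It follows that (U2) and (U3) are countable intersections of open conditions. So is (U1), which says that $u\prec v$ implies $u\prec t\prec t\prec v$ for some $t$. By Theorem \ref{thm:U}, the codes of $\U$ form a $G_\delta$ set.

To prove density, let $\pi\colon W\to S$ be any presentation and let $P\subseteq W\times W$ be finite. We will find a code of $\U$ that agrees on $P$ with the code of $\pi$. Choose $k$ such that $P$ only involves the submonoid $W_k$ generated by $w_0,\ldots,w_{k-1}$, and set $x_i:=\pi(w_i)$.

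Given elements $x_i'\ll x_i$, let $\pi'\colon W_k\to S$ be the monoid morphism with $\pi'(w_i)=x_i'$. Then $\pi'(v)\ll\pi(v)$ for all $v\in W_k$. Since $P$ is finite and addition preserves suprema, we can choose the $x_i'$ so large that
\[
\pi(u)\ll\pi(v)\iff\pi(u)\leq\pi'(v)\qquad\text{for }(u,v)\in P.
\]
Apply Lemma \ref{lma:resfin} to the submonoid generated by the $x_i$ and $x_i'$, and to the elements $\pi'(v)$ with $(u,v)\in P$. We obtain a self-dual $A$ and a map $\rho$ such that
\begin{equation}\label{eq:pattern}
\pi(u)\ll\pi(v)\iff\rho\pi(u)\leq\rho\pi'(v)\qquad\text{for }(u,v)\in P.
\end{equation}

Consider the $\ff$-sequence $A\to A^2\to A^3\to\cdots$ whose maps repeat the last coordinate. Its limit is amalgamable by Proposition \ref{prp:base}, so it order-embeds into $\U$ by Theorem \ref{thm:main}(ii). We may therefore regard the ordered monoid of eventually constant sequences in $A$ as a submonoid of $\U_c$.

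Let $\theta_n\colon W_k\to\U_c$ send $u$ to the sequence whose first $n$ entries are $\rho\pi(u)$ and whose other entries are $\rho\pi'(u)$. These monoid morphisms increase with $n$, so $\theta:=\sup_n\theta_n$ is a monoid morphism $W_k\to\U$. Each $\theta_n(v)$ is compact. Hence, $\theta(u)\ll\theta(v)$ holds if and only if there is $n$ such that $\theta_m(u)\leq\theta_n(v)$ for all $m$.

If this is the case, taking $m=n+1$ and comparing the $(n+1)$-th entries gives $\rho\pi(u)\leq\rho\pi'(v)$. Conversely, this inequality implies $\theta_m(u)\leq\theta_0(v)$ for all $m$. Together with \eqref{eq:pattern}, we get
\[
\theta(u)\ll\theta(v)\iff\pi(u)\ll\pi(v)\qquad\text{for }(u,v)\in P.
\]
Extend $\theta$ to $W$ by mapping the remaining generators onto $\U_c$. This is the required presentation of $\U$.
\end{proof}

\begin{rmk}\label{rmk:nouniv}
Genericity cannot be replaced by universality. For an irrational $\lambda>0$, give $\N+\lambda\N$ the order of $\mathbb{R}$. It is the monoid of compact elements of a countably-based $\Cu$-semigroup \cite[Section~5.5]{APT18}. An order-embedding of this semigroup into $S$ produces $x,y\in S_c$ such that $nx\leq my$ if and only if $n\leq m\lambda$. The pair $(x,y)$ determines $\lambda$, so a countably-based $S$ admits such embeddings for only countably many $\lambda$.
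\end{rmk}

The Cuntz semigroup of a $\mathrm{C}^*$-algebra satisfies the further axioms (O5) and (O6); see \cite[Chapter~4]{APT18}. Under (O5), whenever $a\leq b$ and $a$ is compact, there is $c$ with $a+c=b$. This fails in $\U$, which contains the semigroup $B_2$ of \ref{prg:fail}. Consequently, the generic $\Cu$-semigroup is not the Cuntz semigroup of any $\mathrm{C}^*$-algebra. We have not been able to settle the following.

\begin{qst}
Is there a comeagre isomorphism class in the subspace of $\mathcal{X}$ given by the semigroups that satisfy (O5) and (O6)?
\end{qst}

\end{document}
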